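# A short proof of accelerated convergence for Langevin dynamics with specular reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Feng and Zhu proved an explicit $L^2$ decay rate for underdamped Langevin dynamics reflected specularly in a convex domain. We give a short proof of their theorem, with twice their rate and a smaller prefactor. The proof works for every friction $\gamma>0$. It differentiates two squared norms, $\|f\|^2$ and $\|f-\gamma\,v\cdot\nabla h\|^2$, where $h$ is the Neumann potential of the velocity average of $f$. The only geometric input is that the image of a convex domain under $x\mapsto x+s\nabla h(x)$ covers the domain.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be a bounded convex domain with $C^{2,1}$ boundary and outward unit normal $n$. Let $U\in C^2(\overline\Omega)$, normalized so that $\mu_x=e^{-U}dx$ is a probability measure on $\Omega$. Let $\kappa$ be the standard Gaussian measure on $\mathbb R^d$, and put $\mu=\mu_x\otimes\kappa$.

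All norms $\|\cdot\|$ and inner products $\langle\cdot,\cdot\rangle$ are those of $L^2(\mu)$, and matrices carry the Frobenius norm. The subspace of mean-zero functions is $L^2_0$. For $\gamma>0$ set
$$
L=T+\gamma(\Delta_v-v\cdot\nabla_v),\qquad T=v\cdot\nabla_x-\nabla U\cdot\nabla_v .
$$

A function $f$ is *specular* if $f(x,v)=f(x,R_xv)$ for all $x\in\partial\Omega$ and $v\in\mathbb R^d$, where $R_xv=v-2(v\cdot n(x))n(x)$. Let $\mathscr C_0$ be the space of mean-zero specular functions in $C^2(\overline\Omega\times\mathbb R^d)$ whose derivatives of order at most two are bounded by a polynomial in $|v|$.

The hypotheses are those of the main theorem of [DFZ]:

1. For some $m>0$, $\;m\|\phi\|^2\le\|\nabla\phi\|^2$ for all $\phi\in H^1(\Omega)$ with $\int\phi\,d\mu_x=0$.
2. For some $K\ge0$, $\;\nabla^2U\succeq-K\,\mathrm{Id}$ on $\Omega$.
3. The operator $L$ on $\mathscr C_0$ extends to the generator of a strongly continuous contraction semigroup $e^{tL}$ on $L^2_0$, and $\mathscr C_0$ is a core for this generator. (This is part of Assumption 1 of [DFZ].)

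**Theorem.** *Under hypotheses 1–3, for all $f_0\in L^2_0$ and $t\ge0$,*
$$
\|e^{tL}f_0\|\le\sqrt e\;e^{-\lambda t}\|f_0\|,\qquad \lambda=\frac{m\gamma}{2\gamma^2+6m+K}.
$$

**Corollary** (the main theorem of [DFZ]). *If $\gamma=\sqrt{16m+2K}$, then*
$$
\|e^{tL}f_0\|\le\sqrt3\,e^{-\Lambda t}\|f_0\|,\qquad
\Lambda=\frac16\,\frac{\sqrt m}{\sqrt{2+\frac K{2m}}+\sqrt{4+\frac K{2m}}}.
$$
*In fact $\lambda\ge2\Lambda$ for this $\gamma$.*

### Previous results

**With specular reflection.** Eberle and Lörler [EL] first obtained a rate of order $\sqrt m$ for convex $U$, through a space-time divergence lemma. Du, Feng and Zhu [DFZ] obtained the constants in the Corollary and showed that the order $\sqrt m$ is optimal. Their proof is the simplest I know for the reflected problem. It combines the modified $L^2$ method of Dolbeault, Mouhot and Schmeiser [DMS], the shifted corrector of Fan, Li and Lu [FLL], and a weighted Reilly formula. Earlier, [BCMT, CM] used the Neumann potential in bounded domains to build a small perturbation of the $L^2$ norm.

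**Without boundary.** The order $\sqrt m$ is due to Cao, Lu and Wang [CLW], and [FLL] gave a simpler proof. The revised version of [FLL] treats all frictions and all shifts, and finds that zero shift is best. It rests on Bochner's identity and three operator bounds for the corrector. On manifolds without boundary, Ye, Wang and Zhang [YWZ] obtain the prefactor $\sqrt e$ with a somewhat larger rate than $\lambda$. I claim no priority in the boundaryless case, for either the constants or the functional.

### What is new

The contribution is a simpler argument for each half of the proof in [DFZ].

* **A covering argument replaces the Bochner–Reilly calculation** (Lemma 1). It applies directly to $C^2$ functions. It needs no third derivatives, second fundamental form, Sobolev traces or $H^3$ approximation.
* **A square replaces the perturbed norm** (Lemma 2). Expanding $\|f-\gamma v\cdot\nabla h\|^2$ gives $\|f\|^2$, the usual unshifted cross term, and an extra term $\gamma^2\|\nabla h\|^2$. The derivative of the extra term cancels exactly the friction error that [DFZ, FLL] must estimate and absorb. Positivity is automatic. There is no small parameter, spectral calculus or matrix optimization.

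Several ideas are borrowed. The covering step is that of the Alexandrov–Bakelman–Pucci method, as in Cabré's proof of the isoperimetric inequality [C]. Expanding a Jacobian to second order is familiar from optimal transport [OV]. The square is an analogue of the term $|v+\gamma x|^2$ in classical Lyapunov functions for the Langevin equation [MSH]. The last step of Section 5 is a form of Datko's argument [D].

## 2. Standard tools

**Gaussian facts.** For $f\in L^2_0$ write $\rho(x)=\int f(x,v)\,d\kappa(v)$, so that $\|f\|^2=\|\rho\|^2+\|f-\rho\|^2$. For $f\in\mathscr C_0$, the Gaussian Poincaré inequality $\operatorname{Var}_\kappa(u)\le\int|\nabla u|^2d\kappa$ [BGL, §4.1] gives
$$
\|f\|^2\le\|\rho\|^2+\|\nabla_vf\|^2. \tag{1}
$$
For a function $g$ and a vector field $Y$ that are $C^1$ in $v$, and polynomially bounded together with their $v$-derivatives, Gaussian integration by parts reads
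$$
\langle g,\;v\cdot Y-\operatorname{div}_vY\rangle=\langle\nabla_vg,Y\rangle. \tag{2}
$$

**The weak form of $L$.** Let $f\in\mathscr C_0$. Let $g\in C^1(\overline\Omega\times\mathbb R^d)$ be specular, and polynomially bounded together with its first derivatives. Put $w=e^{-U-|v|^2/2}$.

The function $wT(fg)$ is the divergence in $(x,v)$ of the field $wfg\,(v,-\nabla U)$. The boundary flux $wfg\,(v\cdot n)$ is odd under the isometry $v\mapsto R_xv$, so it integrates to zero. Hence $\langle Tf,g\rangle=-\langle f,Tg\rangle$. Together with (2), this gives
$$
\langle Lf,g\rangle=-\langle f,Tg\rangle-\gamma\langle\nabla_vf,\nabla_vg\rangle,
\qquad
\langle Lf,f\rangle=-\gamma\|\nabla_vf\|^2. \tag{3}
$$

**Classical solvability of the Neumann problem.** If $\rho\in C^1(\overline\Omega)$ and $\int\rho\,d\mu_x=0$, there is $h\in C^2(\overline\Omega)$ with
$$
-\Delta h+\nabla U\cdot\nabla h=\rho\ \text{ in }\Omega,\qquad \partial_nh=0\ \text{ on }\partial\Omega. \tag{4}
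$$
This is qualitative Schauder theory and does not involve convexity. Precisely, let $0<\alpha<1$. On a bounded connected $C^{2,\alpha}$ domain, the operator
$$
-\Delta:\{h\in C^{2,\alpha}(\overline\Omega):\partial_nh=0\}\to C^{0,\alpha}(\overline\Omega)
$$
has the constants as its kernel and the functions of integral zero as its range ([N, Theorem 3.1]; this is elementary for $d=1$). Adding the compact operator $\nabla U\cdot\nabla$ keeps the Fredholm index equal to zero. By Green's formula, the new kernel is again the constants, and the new range lies in the hyperplane $\{\int\rho\,d\mu_x=0\}$. The range therefore equals this hyperplane.

## 3. The covering argument

**Lemma 1.** *If $h\in C^2(\overline\Omega)$ satisfies (4), then*
$$
\|\nabla^2h\|^2\le\|\rho\|^2+K\|\nabla h\|^2 .
$$

*Proof.* For small $s>0$ put $\Phi_s(x)=x+s\nabla h(x)$. Given $y\in\Omega$, minimize
$$
x\mapsto\tfrac12|x-y|^2+s\,h(x) \tag{5}
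$$
over $\overline\Omega$. At a boundary point, the outward normal derivative of (5) is $(x-y)\cdot n(x)$, which is positive by convexity. So the minimum is attained at an interior point $x$, and there $\Phi_s(x)=y$.

Thus $\Phi_s$ maps $\Omega_s=\{x\in\Omega:\Phi_s(x)\in\Omega\}$ onto $\Omega$. Changing variables gives
$$
1=\mu_x(\Phi_s(\Omega_s))\le\int_{\Omega_s}e^{-U\circ\Phi_s}\det(\mathrm{Id}+s\nabla^2h)\,dx .
$$
By Taylor's formula, uniformly on $\Omega_s$,
$$
\begin{aligned}
U\circ\Phi_s&\ge U+s\,\nabla U\cdot\nabla h-\tfrac{s^2}2K|\nabla h|^2,\\
\log\det(\mathrm{Id}+s\nabla^2h)&=s\,\Delta h-\tfrac{s^2}2|\nabla^2h|^2+O(s^3).
\end{aligned}
$$
Insert these, enlarge $\Omega_s$ to $\Omega$, and use $\int\rho\,d\mu_x=0$:
$$
\begin{aligned}
1&\le\int_\Omega\exp\Big(-s\rho+\tfrac{s^2}2\big(K|\nabla h|^2-|\nabla^2h|^2\big)+O(s^3)\Big)\,d\mu_x\\
&=1+\tfrac{s^2}2\big(\|\rho\|^2+K\|\nabla h\|^2-\|\nabla^2h\|^2\big)+O(s^3).
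\end{aligned}
$$
Subtract $1$, divide by $s^2$, and let $s\to0$. ∎

## 4. The second energy

Let $f\in L^2_0$. By hypothesis 1 and the Riesz representation theorem, there is a unique $h\in H^1(\Omega)$ of $\mu_x$-mean zero such that
$$
\langle\nabla h,\nabla\phi\rangle=\langle f,\phi\rangle=\langle\rho,\phi\rangle\qquad\text{for all }\phi\in H^1(\Omega). \tag{6}
$$
Call $h$ the *potential* of $f$. Taking $\phi=h$ gives $\|\nabla h\|\le\|\rho\|/\sqrt m$. Define a linear operator $M$ on $L^2_0$ by
$$
Mf=f-\gamma\,v\cdot\nabla h .
$$
The velocity average of $Mf$ is $\rho$, and $\|v\cdot\nabla h\|=\|\nabla h\|$. Hence, using Cauchy–Schwarz in the last step,
$$
\|Mf\|^2\le\|\rho\|^2+\Big(\|f-\rho\|+\frac{\gamma}{\sqrt m}\|\rho\|\Big)^2\le\Big(2+\frac{\gamma^2}m\Big)\|f\|^2. \tag{7}
$$

If $f\in\mathscr C_0$, then $\rho\in C^2(\overline\Omega)$. The classical solution of (4) satisfies (6) by Green's formula, so it equals $h$ up to a constant. Lemma 1 then gives
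$$
\|\nabla^2h\|^2\le B\|\rho\|^2,\qquad B=1+K/m. \tag{8}
$$

**Lemma 2.** *For $f\in\mathscr C_0$,*
$$
2\langle MLf,Mf\rangle\le\gamma\big(B\|\nabla_vf\|^2-\|\rho\|^2\big).
$$

*Proof.* Let $k$ be the potential of $Lf\in L^2_0$. Then
$$
\langle MLf,Mf\rangle=
\underbrace{\langle Lf,f\rangle-\gamma\langle f,v\cdot\nabla k\rangle}_{S_1}
\;+\;\underbrace{\gamma^2\langle\nabla k,\nabla h\rangle-\gamma\langle Lf,v\cdot\nabla h\rangle}_{S_2}.
$$

First test (3) with $g=\phi(x)\in C^1(\overline\Omega)$, and use (2):
$$
\langle\nabla k,\nabla\phi\rangle=\langle Lf,\phi\rangle=-\langle f,v\cdot\nabla\phi\rangle=-\langle\nabla_vf,\nabla\phi\rangle. \tag{9}
$$
By density, (9) holds for all $\phi\in H^1(\Omega)$. Taking $\phi=k$ shows that $\|\nabla k\|\le\|\nabla_vf\|$ and that
$$
S_1=-\gamma\|\nabla_vf\|^2+\gamma\|\nabla k\|^2\le0 .
$$

Next test (3) with $g=v\cdot\nabla h$. This function is $C^1$, and it is specular because $\partial_nh=0$. We get
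$$
S_2=\gamma^2\langle\nabla k,\nabla h\rangle+\gamma^2\langle\nabla_vf,\nabla h\rangle+\gamma\langle f,Tg\rangle=\gamma\langle f,Tg\rangle,
$$
since the two $\gamma^2$ terms cancel by (9) with $\phi=h$. By (4),
$$
Tg=v\cdot(\nabla^2h)v-\nabla U\cdot\nabla h=\big(v\cdot(\nabla^2h)v-\Delta h\big)-\rho .
$$
Apply (2) with $Y=(\nabla^2h)v$. This field has $\operatorname{div}_vY=\Delta h$ and $\|Y\|=\|\nabla^2h\|\le\sqrt B\|\rho\|$. Therefore
$$
\langle f,Tg\rangle=\langle\nabla_vf,Y\rangle-\|\rho\|^2
\le\sqrt B\,\|\nabla_vf\|\,\|\rho\|-\|\rho\|^2
\le\tfrac12\big(B\|\nabla_vf\|^2-\|\rho\|^2\big).\qquad∎
$$

## 5. Proof of the Theorem and the Corollary

Put
$$
E(f)=\|Mf\|^2+\frac{B+1}2\|f\|^2,\qquad \tau=\frac\gamma m+\frac{B+5}{2\gamma}=\frac1{2\lambda}.
$$
By (7), $0\le E(f)\le\gamma\tau\|f\|^2$. For $f\in\mathscr C_0$, Lemma 2, (3) and (1) give
$$
2\langle MLf,Mf\rangle+(B+1)\langle Lf,f\rangle\le-\gamma\big(\|\rho\|^2+\|\nabla_vf\|^2\big)\le-\gamma\|f\|^2 .
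$$
Since $M$ is bounded, the two outer expressions are continuous in the graph norm of $L$. The inequality between them therefore extends from the core $\mathscr C_0$ to the domain $D(L)$.

For $f_0\in D(L)$ and $f_t=e^{tL}f_0$, this says
$$
\frac d{dt}E(f_t)\le-\gamma\|f_t\|^2\le-\frac1\tau E(f_t).
$$
Since $\|f_t\|$ is nonincreasing and $E\ge0$, we obtain for $t\ge\tau$
$$
\gamma\tau\|f_t\|^2\le\gamma\int_{t-\tau}^t\|f_r\|^2\,dr\le E(f_{t-\tau})\le e^{1-t/\tau}E(f_0)\le\gamma\tau\,e^{1-t/\tau}\|f_0\|^2 .
$$
So $\|f_t\|^2\le e^{1-2\lambda t}\|f_0\|^2$ for $t\ge\tau$. For $t\le\tau$ the same bound holds by contractivity. It extends to all $f_0\in L^2_0$ by density, which proves the Theorem.

For the Corollary put $A=2+K/(2m)$. Then
$$
A\ge2,\qquad B=2A-3,\qquad \gamma=2\sqrt{m(A+2)},\qquad \Lambda=\frac{\sqrt m}{6(\sqrt A+\sqrt{A+2})}. \tag{10}
$$
These relations imply $(B+5)m\le\gamma^2/2$ and $\sqrt A\ge\frac23\sqrt{A+2}$. Hence
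$$
\lambda=\frac{m\gamma}{2\gamma^2+(B+5)m}\ge\frac{2m}{5\gamma}=\frac{\sqrt m}{5\sqrt{A+2}}\ge2\Lambda .
$$
Since $e<3$, the Corollary follows. ∎

## 6. Supplement: non-convex domains

The proof of the main theorem is complete. This section shows that the same argument also gives the extension to non-convex domains in [DFZ].

Let $\Omega$ be bounded and connected with $C^{2,1}$ boundary, and keep hypotheses 1–3. Suppose that the second fundamental form $\mathrm{II}(\xi,\xi)=\xi\cdot D_\xi n$ is at least $-\sigma_0|\xi|^2$ on tangent vectors, where $\sigma_0\ge0$. Fix a Lipschitz vector field $\mathcal N$ on $\overline\Omega$ with $|\mathcal N|\le1$ and $\mathcal N=n$ on $\partial\Omega$. Following [DFZ], set
$$
\Theta=\|\operatorname{div}\mathcal N-\nabla U\cdot\mathcal N\|_{L^\infty},\qquad
K_\theta=K+\frac{\sigma_0^2}\theta+\sigma_0\Theta,\qquad
A=\inf_{0<\theta<1}\frac2{1-\theta}\Big(1+\frac{K_\theta}{4m}\Big).
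$$

**Proposition.** *Define $\gamma$ and $\Lambda$ from this $A$ by (10). Then $\|e^{tL}f_0\|\le\sqrt e\,e^{-2\Lambda t}\|f_0\|$ for all $f_0\in L^2_0$ and $t\ge0$.*

The bound in [DFZ] is $\sqrt3\,e^{-\Lambda t}\|f_0\|$.

*Proof.* Sections 4 and 5 use convexity only through (8). So it suffices to prove (8) with $B=2A-3$. We repeat the proof of Lemma 1 and measure the part of $\Omega$ that $\Phi_s$ misses.

Extend $U$ to a $C^2$ function on $\mathbb R^d$. The Taylor bound for $U\circ\Phi_s$ then holds up to a uniform $o(s^2)$, so
$$
\mu_x(\Phi_s(\Omega_s))\le1+\tfrac{s^2}2\big(\|\rho\|^2+K\|\nabla h\|^2-\|\nabla^2h\|^2\big)+o(s^2). \tag{11}
$$

If $y\in\Omega\setminus\Phi_s(\Omega_s)$, a minimizer $x$ of (5) must lie on $\partial\Omega$. The first-order condition there is
$$
y=x+s\nabla h(x)+\ell\,n(x)\qquad\text{for some }\ell\ge0 .
$$
Comparing the values of (5) at $x$ and at $y$ gives $|y-x|\le2s\operatorname{Lip}(h)$.

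In a ball around $x$ of radius independent of $x$, the domain consists of the points $x+\xi+r\,n(x)$ with $\xi\perp n(x)$ and $r<\varphi_x(\xi)$. Here $\varphi_x(\xi)=-\frac12\mathrm{II}(\xi,\xi)+O(|\xi|^3)$, uniformly in $x$. Since $\nabla h(x)$ is tangent and $y\in\Omega$, it follows that
$$
0\le\ell\le\tfrac{s^2}2\sigma_0|\nabla h(x)|^2+O(s^3).
$$
On this subset of $\partial\Omega\times\mathbb R$, the $C^1$ map $(x,\ell)\mapsto x+s\nabla h(x)+\ell n(x)$ has Jacobian $1+O(s)$, and its value is within $O(s)$ of $x$. Therefore
$$
\mu_x(\Omega\setminus\Phi_s(\Omega_s))\le\tfrac{s^2}2\sigma_0J+O(s^3),\qquad J=\int_{\partial\Omega}|\nabla h|^2e^{-U}dS. \tag{12}
$$

The left sides of (11) and (12) sum to $1$. Letting $s\to0$ gives
$$
\|\nabla^2h\|^2\le\|\rho\|^2+K\|\nabla h\|^2+\sigma_0J .
$$
We absorb $J$ in the same way as [DFZ]. The divergence theorem for the field $|\nabla h|^2e^{-U}\mathcal N$ gives
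$$
\sigma_0J\le2\sigma_0\|\nabla^2h\|\,\|\nabla h\|+\sigma_0\Theta\|\nabla h\|^2\le\theta\|\nabla^2h\|^2+(K_\theta-K)\|\nabla h\|^2 .
$$
Using $\|\nabla h\|^2\le\|\rho\|^2/m$, we conclude that
$$
\|\nabla^2h\|^2\le\frac{1+K_\theta/m}{1-\theta}\,\|\rho\|^2\le\Big(\frac{4+K_\theta/m}{1-\theta}-3\Big)\|\rho\|^2 .
$$
Taking the infimum over $\theta$ gives (8) with $B=2A-3$. ∎
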